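\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry,setspace,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\title{Dynamic Disclosure of Stale Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender repeatedly obtains dated evidence about an evolving value and may disclose any of it at any later time. We solve this game for every horizon when the value is a Markov martingale whose transitions are totally positive of order three, which includes Gaussian and lognormal random walks. Newer evidence, once it commands a higher price than older evidence, does so forever. The sender therefore maximizes each date's price, whatever his patience. With a finite horizon, this is the unique Markov equilibrium. For random walks, the price falls during silence at an increasing speed with an explicit limit. Without total positivity, the solution can fail in three periods.
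\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

Evidence can be stored. A firm that commissions an appraisal, a reserve estimate, or a customer survey can publish the dated report at once or keep it for a year. In the meantime the firm's value changes and further reports arrive. A report that was too disappointing to publish may come to look better than continued silence. When an old report does appear, the market must ask whether the firm is sitting on a newer one.

The benchmark model of disclosure about a changing value, due to \citet{kss}, sets this possibility aside: a manager occasionally observes a random walk, and each observation is disclosed on arrival or never. Models that allow delay limit the evidence instead, to two signals about a fixed value over two periods \citep{gks} or to one piece of evidence about a binary state \citep{kz}. To our knowledge, it has remained open how a random walk is disclosed over a general horizon when evidence keeps arriving and can be released at any time.

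We answer this question for a class of processes that contains the standard specifications. The value is a Markov martingale. In each period the sender may privately obtain a dated record of the current value, and he may disclose any records that he holds. The price is the market's expectation of the current value, and the sender maximizes a weighted sum of prices.

Two obstacles arise. First, the sender's private information is a growing file of records, so the market's belief is an object of growing dimension. Second, disclosure cannot be undone. A record that raises the price today might lower it tomorrow, which would give withholding an option value. That value would depend on the rest of the file, and so the date of a disclosure would signal what else the sender holds.

Our main result shows that both obstacles disappear when the transition densities are totally positive of order three. Call the most recent record disclosed so far the \emph{anchor}. We price an anchor at the lowest expected value consistent with subsequent silence, among all rules that disclose on arrival or never. Each such price is the root of one scalar equation. We then prove that the price paths of two anchors cross at most once, with the newer one overtaking the older. Hence the sender never regrets a disclosure that raised the price when he made it. At every date he shows the record with the highest current price, and the timing of his disclosures reveals nothing more about the current value. This equilibrium does not depend on the horizon or on the sender's weights. When the horizon is finite, it is the only equilibrium in which prices depend on the history through the anchor.

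For random walks the solution reduces to one sequence of numbers. Each period of silence costs more than the one before, and the cost converges to a limit determined by a large deviations equation. With normal increments of variance $\sigma^2$ and observation probability $p$, the limit is $\sigma\sqrt{2\log(1/(1-p))}$ per period. Small losses are disclosed at once, moderate losses are disclosed late, and losses that exceed the limiting speed are never disclosed.

A condition on the distribution is needed. For an arbitrary random walk, our prices form an equilibrium if and only if they are concave in the length of silence. Concavity is automatic with two periods, but we give a smooth symmetric distribution for which it fails with three.

Section~\ref{sec:model} sets up the game and Section~\ref{sec:eq} solves it. Section~\ref{sec:rw} treats random walks. Section~\ref{sec:disc} shows that each date's price is the one a receiver with commitment would choose in a one-shot game, and discusses the assumptions. All proofs are in the Appendix.

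\subsection*{Related literature}

We build on \citet{dye} and \citet{jk}, where the possibility that the sender is uninformed prevents the unraveling of \citet{grossman} and \citet{milgrom}.

The closest paper is \citet{kss}. Their manager uses thresholds below the current price, and so sometimes discloses news that lowers it. In our equilibrium, where he can wait, this never happens.\footnote{The abstract of a seminar version of their paper (Toulouse, November 2019) announces a comparison with the case in which stale information can be revealed. We have not seen that version, and we claim no novelty for the two-period case.} \citet{go} study the suppression of observations that arrive at Poisson times. \citet{mv} and \citet{aa} study evolving values when disclosure is costly.

\citet{adk} study when to disclose a fixed value in the presence of public news. They establish the Minimum Principle, which \citet{gks} generalize. In the latter paper the market cannot verify when a signal was learned, and later disclosures are read more favorably. \citet{kz} consider one timestamped piece of evidence about a two-state Markov chain. They show that the belief after disclosure crosses the belief after silence only once, so that myopic disclosure is optimal at every discount rate, and that the Minimum Principle holds. Our verification of the sender's incentives has the same form. With a continuum of values and unboundedly many records, however, single crossing is not automatic, and the Minimum Principle holds only in a restricted form. Our welfare result is a counterpart, for this continuum of types, of the theorem of \citet{hkp} that commitment has no value in finite evidence games.

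Our price formula is a ratio optimized over stopping times, like the index of \citet{gittins}. The crossing argument uses the variation diminishing property of totally positive kernels \citep{schoenberg,karlin}. Counting the intersections of two solutions of a nonlinear evolution is a device that goes back at least to \citet{kpp}.

\section{Model}\label{sec:model}

A sender (he) faces a receiver (she) at dates $t=0,1,\dots,T$, where $T\le\infty$. The value $V_t$ is a Markov process on an open interval $I\subseteq\mathbb{R}$, and $V_0=v_0$ is commonly known. Given $V_{t-1}=x$, the value $V_t$ has density $f_t(x,\cdot)$, which is strictly positive on $I$. We write $\PP_{s,x}$ and $\E_{s,x}$ for the process started from $V_s=x$. We assume that $V$ is a martingale from every starting point.

At each date $t\ge1$, the sender privately obtains the \emph{record} $(t,V_t)$ with probability $p_t\in(0,1)$. Let $O_t\in\{0,1\}$ indicate this event. The $O_t$ are independent of each other and of $V$, and the sender learns nothing else about $V$. He then discloses any subset of the records he holds, old or new. He can neither alter a record nor prove that he lacks one. The receiver sees what was disclosed and when, and sets the price $Q_t$ equal to her expectation of $V_t$. The sender maximizes
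\[
\E\Big[\sum_{t\ge1}w_tQ_t\Big],
\]
where $w_t>0$ and $\sum_{t>s}w_t\E_{s,x}|V_t|<\infty$ for all $(s,x)$.

The \emph{anchor} is the disclosed record with the latest date, where $(0,v_0)$ counts as disclosed. A \emph{price system} $\pi$ gives a price $\pi_t(s,x)$, measurable in $x$, for each date $t$ and anchor $(s,x)$ with $s\le t$. It satisfies $\pi_s(s,x)=x$. Let $\Gamma(s,x)$ be the continuation game that follows disclosure of the record $(s,x)$ on date $s$. In this game, earlier records affect neither future values nor prices. A strategy is therefore a possibly randomized rule for disclosing the records dated after $s$.

\begin{definition}\label{def:eq}
A price system $\pi$ is a \emph{Markov equilibrium} if in every game $\Gamma(s,x)$ the sender has an optimal strategy under which, for every $t>s$, the price equals $\E_{s,x}[V_t\mid\text{public history at }t]$ almost surely.
\end{definition}

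The expectation conditions on the whole public history, including the dates of past disclosures. The definition thus requires that those dates be uninformative about $V_t$ given the anchor. We prove uniqueness under this definition. For existence we prove more, by giving beliefs that obey Bayes' rule in the continuation of every history, on or off path.

\paragraph{Value dynamics.} Our one substantive assumption strengthens the monotone likelihood ratio property.

\begin{assumption}\label{ass:tp}
Each $f_t$ is totally positive of order three: for $n\in\{2,3\}$, all $x_1<\dots<x_n$, and all $z_1<\dots<z_n$, we have $\det[f_t(x_i,z_l)]_{i,l=1}^n\ge0$.
\end{assumption}

The assumption holds for random walks with normal, logistic, or Laplace increments \citep{schoenberg}, and hence also for lognormal martingales. It holds for one-dimensional martingale diffusions with positive continuous transition densities, sampled at discrete dates \citep{km}. Variances and observation probabilities may change over time. A Gaussian autoregression $X_t=\kappa X_{t-1}+\xi_t$ with $\kappa>0$ is also covered: set $V_t=\kappa^{-t}X_t$ and rescale the weights.

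\section{Equilibrium}\label{sec:eq}

\subsection{Equilibrium characterization}

We first construct candidate prices without reference to the sender's incentives. A \emph{timely rule} in $\Gamma(s,x)$ is a possibly randomized stopping time $\tau>s$ for the sender's information, with $O_\tau=1$ whenever $\tau<\infty$. It is the date of first disclosure for a sender who discloses records on arrival or never. Define
\begin{equation}\label{eq:m}
m_t(s,x):=\inf_{\tau\text{ timely}}\E_{s,x}[V_t\mid\tau>t].
\end{equation}

To compute this price, fix a trial price $y\in\mathbb{R}$. Let $\psi_j(u):=(1-p_j)u+p_j\max\{u,0\}$ and $K_jh(x):=\int_I f_j(x,z)h(z)\,dz$, and define backward from date $t$
\begin{equation}\label{eq:W}
W^{t,y}_t(x):=y-x,\qquad W^{t,y}_{j-1}:=K_j\big(\psi_j\circ W^{t,y}_j\big).
\end{equation}
Then $W^{t,y}_s(x)$ is the largest expected amount by which the price $y$ can overvalue silent senders, when senders leave the silent pool by a timely rule. The candidate price is the one at which this amount is zero.

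In $\Gamma(s,x)$, let $\cO_t:=\{s\}\cup\{j\in(s,t]:O_j=1\}$ be the dates of the available records. Define
\begin{equation}\label{eq:P}
P_t:=\max_{j\in\cO_t}m_t(j,V_j),
\end{equation}
and let $J_t$ be the latest maximizer. Let $N_t(s,x)$ be the event $\{J_t=s\}$, on which every later record has a strictly lower date-$t$ price than $(s,x)$. The next lemma does not require Assumption~\ref{ass:tp}.

\begin{lemma}\label{lem:prices}
For all $s\le t$ and $x\in I$:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]
\item $y\mapsto W^{t,y}_s(x)$ is continuous and strictly increasing, and its unique zero is $m_t(s,x)$;
\item $\E_{s,x}[V_t\mid N_t(s,x)]=m_t(s,x)$, and the infimum in \eqref{eq:m} is attained;
\item $\E_{s,x}[P_t]=x$.
\end{enumerate}
\end{lemma}

The lemma says that the prices $m_t$ would be correct if the sender could choose his anchor afresh at date $t$. He cannot, because the anchor only moves forward. The following result shows that he never wants to move it back.

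\begin{lemma}[Single crossing]\label{lem:cross}
Under Assumption~\ref{ass:tp}, for all $s<j\le t<T$ and $x,z\in I$,
\begin{equation}\label{eq:cross}
m_t(j,z)\ge m_t(s,x)\quad\Longrightarrow\quad m_{t+1}(j,z)\ge m_{t+1}(s,x).
\end{equation}
\end{lemma}

To see the idea, compare the recursions \eqref{eq:W} that price the anchor $(s,x)$ at dates $t$ and $t+1$. At date $t$ the first is linear in the value. The second is convex, because it contains one more chance to leave the pool. Total positivity carries this relative convexity back to date $j$. If the second function were positive at a point where the first is not, it would lie above a multiple of the first everywhere. The two could not then both vanish at $(s,x)$.

The \emph{greedy strategy} compares, at each date $t$, the current anchor and all later records that the sender holds. It selects the one with the highest price $m_t$, taking the latest in case of a tie, and discloses it if it is not already the anchor.

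\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:tp} holds. For every $T\le\infty$ and all weights, $m$ is a Markov equilibrium. It is supported by the greedy strategy and by beliefs that obey Bayes' rule in the continuation of every history. The equilibrium price at date $t$ is $P_t$. If $T<\infty$, then $m$ is the unique Markov equilibrium, and every optimal strategy yields the prices $P_t$ almost surely.
\end{theorem}

Uniqueness rests on the fact that the sender cannot gain on average when the receiver is Bayesian. If silence were priced below $m$, even his best record would have an expected price below the expected value. If it were priced above $m$, the greedy strategy would earn him more than the expected value.

\subsection{Equilibrium properties}

The greedy strategy attains the highest feasible price at every date along every path. It is therefore optimal for any objective that is increasing in each price. The receiver need not know the sender's patience, horizon, or attitude to risk. In addition, no disclosure lowers the price relative to silence.

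In \citet{dye}, the price of silence is the lowest that any disclosure strategy could justify. Here that property survives in part.

\begin{proposition}[A restricted Minimum Principle]\label{prop:min}
Suppose Assumption~\ref{ass:tp} holds. In $\Gamma(s,x)$, the equilibrium price after silence through $t$ is the minimum of $\E_{s,x}[V_t\mid\text{silence through }t]$ over strategies that disclose each record on arrival or never. If $t\ge s+2$, it is strictly above the value generated by some strategy that uses delay.
\end{proposition}

Thus silence is priced at least as harshly as in any equilibrium of the game in which delay is prohibited. The second statement holds because a sender with a good old record and a bad new one shows the old record. He leaves the silent pool although his value is below its average.

\section{Random walks}\label{sec:rw}

Now let $V_t=V_{t-1}+\xi_t$, where the $\xi_t$ are independent copies of a mean-zero variable $\xi$ with a positive density on $\mathbb{R}$. Let $p_t=p$ and $q:=1-p$, and write $\psi$ for $\psi_t$. Then $W^{t,y}_s(x)=U_{t-s}(y-x)$, where
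\begin{equation}\label{eq:U}
U_0(u)=u,\qquad U_{k+1}(u)=\E\,\psi\big(U_k(u-\xi)\big).
\end{equation}
Hence $m_t(s,x)=x+c_{t-s}$, where $c_k$ is the zero of $U_k$. Here $c_0=0$, and $c_1$ is the static threshold of \citet{dye}. Let $d_k:=c_{k-1}-c_k$ be the fall in price during the $k$th period after the date of the anchor.

\subsection{Silence: acceleration and limiting speed}

After a long silence, the receiver weighs two explanations. The sender may have obtained no records, which has probability $q^k$ after $k$ periods. Or the value may have fallen steadily at some speed $a$, which has probability roughly $e^{-k\Lambda(a)}$, where
\[
\Lambda(a):=\sup_{\lambda\ge0}\big\{\lambda a-\log\E e^{-\lambda\xi}\big\}.
\]
In the long run, the price falls at the speed that balances the two.

\begin{theorem}\label{thm:speed}
Under Assumption~\ref{ass:tp}, $0<d_1<d_2<\cdots$ and $d_k\to\gamma$, where $\gamma$ is the unique positive solution of $\Lambda(\gamma)=\log(1/q)$. If $\xi$ is normal with variance $\sigma^2$, then $\gamma=\sigma\sqrt{2\log(1/q)}$.
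\end{theorem}

Say that a record \emph{overtakes} the anchor on the first date at which its price is at least as high. The sender discloses it on that date unless another record is then at least as good.

\begin{cor}\label{cor:losses}
Suppose Assumption~\ref{ass:tp} holds and $T=\infty$. The record $(s+n,x-\delta)$ overtakes the anchor $(s,x)$ on arrival if $\delta\le-c_n$, and after a positive finite delay if $-c_n<\delta<n\gamma$. If $\delta\ge n\gamma$, it is never disclosed.
\end{cor}

For example, take standard normal increments and $p=1/2$. A one-period loss is disclosed on arrival if it is below about $0.28$. It becomes worth disclosing later if it lies between that level and $\sqrt{2\log2}\approx1.18$.

\subsection{Beyond total positivity}

The sequence $(c_k)$ is defined for every distribution of increments. Its shape determines whether our solution applies.

\begin{proposition}\label{prop:sharp}
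For any random walk as above, with or without Assumption~\ref{ass:tp}, the following are equivalent:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=3pt]
\item $m$ is a Markov equilibrium;
\item there is a Markov equilibrium $\pi$ in which, in every $\Gamma(s,x)$ and at every $t$, the price is almost surely $\max_{j\in\cO_t}\pi_t(j,V_j)$;
\item $d_k\le d_{k+1}$ for all $1\le k<T$.
\end{enumerate}
These conditions always hold when $T\le2$. For every $T\ge3$, they fail for some $p$ and some smooth, symmetric, positive density.
\end{proposition}

In the counterexample, losses are rare and the sender is almost always informed. Two periods of silence convince the receiver that one loss has probably occurred. A third period is not enough to convince her of a second loss. The price therefore drops sharply and then levels off, and a sender who discloses at the second date may regret it at the third.

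\section{Discussion}\label{sec:disc}

\subsection{Welfare}

Suppose the receiver's loss at date $t$ is $(Q_t-V_t)^2$. As a benchmark, consider a one-shot game at date $t$ in which she commits in advance to a price for each set of records that she might be shown. The sender then shows his best subset. His price is a function $H(\cE_t)$ of the set $\cE_t$ of records that he holds, and $H$ is nondecreasing with respect to inclusion. Conversely, she can implement any such $H$. By \eqref{eq:P}, $P_t$ is one of these functions.

\begin{proposition}\label{prop:commit}
Suppose $\E V_t^2<\infty$. For every measurable $H$ that is nondecreasing with respect to inclusion and has $\E H(\cE_t)^2<\infty$,
\[
\E\big(H(\cE_t)-V_t\big)^2\ \ge\ \E(P_t-V_t)^2+\E\big(H(\cE_t)-P_t\big)^2 .
\]
\end{proposition}

Under Assumption~\ref{ass:tp}, a single equilibrium therefore attains the one-shot commitment optimum at all dates. The proposition makes no claim about mechanisms that use later prices to reward earlier disclosure.

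\subsection{Modeling assumptions}

Our uniqueness result concerns Markov equilibria. We do not rule out other equilibria, in which the receiver treats a late disclosure with more suspicion than a prompt disclosure of the same record. The uniqueness proof also uses a finite horizon. Since $m$ does not depend on $T$, the infinite-horizon equilibrium is the limit of the finite-horizon ones, but we have not shown that it is the only one.

Records reveal the current value exactly. This is what makes earlier records irrelevant once a later one is public, and noisy records would require a different analysis. Finally, Proposition~\ref{prop:sharp} identifies the random walks for which our solution fails, but it does not describe equilibrium play for them.

\appendix
\section{Proofs}

Throughout, $q_{s,t}:=\prod_{j=s+1}^t(1-p_j)>0$ is the probability of obtaining no record in $(s,t]$. In $\Gamma(s,x)$, let $\F_j$ be generated by $(V_i,O_i)_{s<i\le j}$ and by any randomization device of the sender. Each $\psi_j$ is convex and positively homogeneous, with slopes $1-p_j$ and $1$. By induction, $|W^{t,y}_j(x)|\le\E_{j,x}|y-V_t|$, so all integrals in \eqref{eq:W} are finite.

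\subsection{Proof of Lemma \ref{lem:prices}}

Fix $y$ and a timely rule $\tau$, and set $Z_j:=\one_{\{\tau>j\}}W^{t,y}_j(V_j)$ for $s\le j\le t$. On $\{\tau>j-1\}$, we have $Z_j=W^{t,y}_j(V_j)$ if $O_j=0$, and $Z_j\le\max\{W^{t,y}_j(V_j),0\}$ if $O_j=1$. Since $O_j$ is independent of $(\F_{j-1},V_j)$, \eqref{eq:W} gives $\E[Z_j\mid\F_{j-1}]\le Z_{j-1}$. Equality holds for the timely rule
\begin{equation}\label{eq:tau}
\tau^y:=\min\{j\in(s,t]:O_j=1,\ W^{t,y}_j(V_j)\le0\},\qquad\min\emptyset:=\infty.
\end{equation}
Therefore
\begin{equation}\label{eq:stop}
W^{t,y}_s(x)=\max_{\tau\text{ timely}}\E_{s,x}\big[(y-V_t)\one_{\{\tau>t\}}\big],
\end{equation}
and $\tau^y$ attains the maximum.

The slopes of the $\psi_j$ imply that for $y<y'$,
\[
q_{s,t}(y'-y)\le W^{t,y'}_s(x)-W^{t,y}_s(x)\le y'-y.
\]
So there is a unique zero $y$. Every timely rule has $\PP_{s,x}(\tau>t)\ge q_{s,t}$. At the zero, \eqref{eq:stop} therefore says that $y\le\E_{s,x}[V_t\mid\tau>t]$ for every timely $\tau$, with equality for $\tau^y$. Thus $y=m_t(s,x)$, which proves (i). By (i), $W^{t,y}_j(V_j)>0$ if and only if $m_t(j,V_j)<y$. Hence $\{\tau^y>t\}=N_t(s,x)$ for $y=m_t(s,x)$, which proves (ii).

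For (iii), note that (ii) gives $|m_t(j,z)|\le\E_{j,z}|V_t|/q_{j,t}$, so $P_t$ is integrable. Let $C_j\in\F_j$ be the event that $j\in\cO_t$ and $m_t(j,V_j)\ge m_t(i,V_i)$ for all $i\in\cO_t$ with $i<j$. Then
\begin{equation}\label{eq:factor}
\{J_t=j\}=C_j\cap N_t(j,V_j).
\end{equation}
By the Markov property and (ii),
\begin{equation}\label{eq:orth}
\E_{s,x}\big[(P_t-V_t)\one_{\{J_t=j\}}\mid\F_j\big]=0.
\end{equation}
Taking expectations and summing over $j$ gives $\E_{s,x}P_t=\E_{s,x}V_t=x$. \qed

\medskip
This proof did not use the existence of densities, a fact we need in Section~\ref{app:sharp}.

\subsection{Proof of Lemma \ref{lem:cross}}

We proceed in three steps. We record the variation diminishing property, apply it to the recursion \eqref{eq:W}, and then compare the two recursions that price a given anchor at consecutive dates.

Say that $h:I\to\mathbb{R}$ has a \emph{hump} if there are $x_1<x_2<x_3$ with $h(x_1)<0$, $h(x_2)>0$, and $h(x_3)<0$. A convex function has no hump. The next lemma is a special case of classical results \citep[Chapter 5]{karlin}, and we include its short proof.

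\begin{lemma}\label{lem:vd}
Suppose $K_j|h|$ is finite. If $h$ has no hump, then $K_jh$ has no hump.
\end{lemma}

\begin{proof}
We may assume that $h$ is negative somewhere. Let $M_2$ be the smallest interval containing $\{h<0\}$, and let $M_1$ and $M_3$ be the parts of $I$ to its left and right. Then $h\le0$ on $M_2$ and $h\ge0$ elsewhere. Fix $x_1<x_2<x_3$ and set
\[
a_{il}:=\int_{M_l}f_j(x_i,z)|h(z)|\,dz .
\]
By Assumption~\ref{ass:tp} and multilinearity of the determinant, every minor of $(a_{il})$ is nonnegative. Let $a_1,a_2,a_3$ be its columns. The vector $v:=a_1-a_2+a_3$ has entries $K_jh(x_i)$.

Suppose that $v$ has signs $(-,+,-)$. We have
\[
0\le\det(a_1,a_2,a_3)=\det(v,a_2,a_3)=\det(a_1,a_2,v).
\]
Expanding either of the last two determinants along $v$ gives three nonpositive terms, which must all vanish. So all $2\times2$ minors of $(a_2,a_3)$ and of $(a_1,a_2)$ are zero. Since $v$ has a negative entry, $a_2\ne0$. Hence $a_1$, $a_3$, and $v$ are multiples of the nonnegative vector $a_2$. This contradicts the signs of $v$.
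\end{proof}

\begin{lemma}\label{lem:shape}
Let $j\le t$ and $y\in\mathbb{R}$.
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]
\item $W^{t,y}_j$ is continuous and strictly decreasing.
\item If $t<T$, then for all $y'\in\mathbb{R}$ and $\theta\ge0$, the function $W^{t+1,y'}_j-\theta W^{t,y}_j$ has no hump.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $n=2$ of Assumption~\ref{ass:tp} is the monotone likelihood ratio property, so $K_j$ preserves monotonicity. By the martingale property, $K_j$ fixes affine functions. Suppose all difference quotients of $g$ lie in $[-1,-b]$, so that $g(x)+x$ is nondecreasing and $g(x)+bx$ is nonincreasing. Then the same holds for $K_jg$, while the difference quotients of $\psi_j\circ g$ lie in $[-1,-(1-p_j)b]$. By backward induction, the difference quotients of $W^{t,y}_j$ lie in $[-1,-q_{j,t}]$.

(ii) We use backward induction on $j$. At $j=t$, the martingale property gives
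\[
W^{t+1,y'}_t-\theta W^{t,y}_t=K_{t+1}h,\qquad h(z):=\psi_{t+1}(y'-z)-\theta(y-z).
\]
The function $h$ is convex, so Lemma~\ref{lem:vd} applies. For the inductive step, write $A=W^{t+1,y'}_j$ and $B=W^{t,y}_j$. By homogeneity,
\[
W^{t+1,y'}_{j-1}-\theta W^{t,y}_{j-1}=K_j\big(\psi_j\circ A-\psi_j\circ(\theta B)\big).
\]
Since $\psi_j$ is strictly increasing, the function in parentheses has the same sign as $A-\theta B$ at every point. It therefore has no hump, and Lemma~\ref{lem:vd} applies again.
\end{proof}

\begin{lemma}\label{lem:prop}
Let $s<j\le t<T$, $y=m_t(s,x)$, and $y'=m_{t+1}(s,x)$. Set $A:=W^{t+1,y'}_j$ and $B:=W^{t,y}_j$. If $A(z)\ge0\ge B(z)$ for some $z$, then $A=\theta B$ on $I$ for some $\theta\ge0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the operator that carries a function from date $j$ to date $s$ by the recursion \eqref{eq:W}. By Lemma~\ref{lem:prices}(i),
\[
\Phi A(x)=\Phi B(x)=0.
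\]
The operator $\Phi$ is positively homogeneous, and $\Phi0=0$. It is also strictly monotone: if $g\ge h$ are continuous and not identical, then $\Phi g>\Phi h$ everywhere. This holds because the densities are positive and each $\psi_i$ is strictly increasing.

The set $\{B>0\}$ is nonempty. Otherwise $B\le0$ with $B$ not identically zero, and then $\Phi B(x)<0$. By Lemma~\ref{lem:shape}(i), this set lies to the left of $z$, where $A>0$. So
\[
\theta:=\inf\{A(u)/B(u):B(u)>0\}\in[0,\infty).
\]

We claim that $A\ge\theta B$. Suppose instead that $A(u_2)<\theta B(u_2)$. By the definition of $\theta$, we have $B(u_2)\le0$. Hence $A(u_2)<0$ and $u_2>z$. Choose $\theta'>\theta$ close enough to $\theta$ that $A(u_2)<\theta'B(u_2)$. By the definition of $\theta$, there is also $u_1<z$ with $A(u_1)<\theta'B(u_1)$. Now let $A_\varepsilon:=W^{t+1,y'+\varepsilon}_j$. By Lemma~\ref{lem:prices}(i), for small $\varepsilon>0$ the function $A_\varepsilon-\theta'B$ is still negative at $u_1$ and $u_2$, while
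\[
A_\varepsilon(z)>A(z)\ge0\ge\theta'B(z).
\]
This is a hump, which contradicts Lemma~\ref{lem:shape}(ii) and proves the claim.

If $A$ and $\theta B$ were not identical, strict monotonicity would give $0=\Phi A(x)>\theta\,\Phi B(x)=0$. Hence $A=\theta B$.
\end{proof}

To finish, suppose that \eqref{eq:cross} fails. By Lemma~\ref{lem:prices}(i), $B(z)\le0<A(z)$. Lemma~\ref{lem:prop} then gives $A(z)=\theta B(z)\le0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

The proof uses only Lemma~\ref{lem:prices} and property \eqref{eq:cross}.

\subsubsection{Optimality}

Fix $(s,x)$. Along every path, $J_t$ is nondecreasing in $t$. Indeed, if $J_t=j$, then $m_t(j,V_j)\ge m_t(i,V_i)$ for all $i\in\cO_t$ with $i<j$. By \eqref{eq:cross} the same inequalities hold at $t+1$, so no such $i$ is the latest maximizer at $t+1$.

Consider any history, on or off path, at which the sender is about to move at date $r$ and the anchor is $(s,x)$. Under any continuation strategy, the anchor at $t\ge r$ has its date in $\cO_t$, so the price is at most $P_t$. The greedy strategy moves the anchor to $J_r$. Because $J$ is nondecreasing, it then keeps the anchor at $J_t$ for all $t\ge r$. It earns $P_t$ at every date and is therefore optimal.

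\subsubsection{Beliefs}

After any public history at date $t$ with anchor $(j,z)$, let the receiver believe that $(V_i,O_i)_{i>j}$ has law
\begin{equation}\label{eq:belief}
\PP_{j,z}\big(\,\cdot\mid N_t(j,z)\big).
\end{equation}
Her beliefs about earlier dates affect neither prices nor greedy play. By Lemma~\ref{lem:prices}(ii), her expectation of $V_t$ is $m_t(j,z)$.

We first check that \eqref{eq:belief} follows from Bayes' rule in $\Gamma(s,x)$ under the greedy strategy. The public history $h_t$ consists of the sequence $(J_u,V_{J_u})_{u\le t}$. On $\{J_t=j\}$, we have $J_u\le j$ for all $u\le t$. So $J_u$ is also the latest maximizer of $m_u(i,V_i)$ over those $i\in\cO_u$ with $i\le j$. Hence, on this event, $h_t$ coincides with an $\F_j$-measurable variable $h^j$. Let $g$ be a bounded function of the public history, and $Y$ a bounded function of $(V_i,O_i)_{i>j}$. By \eqref{eq:factor} and the Markov property,
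\begin{align*}
\E_{s,x}\big[g(h_t)\one_{\{J_t=j\}}Y\big]
&=\E_{s,x}\Big[g(h^j)\one_{C_j}\,\E_{j,V_j}\big[Y\one_{N_t(j,V_j)}\big]\Big]\\
&=\E_{s,x}\Big[g(h_t)\one_{\{J_t=j\}}\,\E_{j,V_j}\big[Y\mid N_t(j,V_j)\big]\Big].
\end{align*}
The public history reveals $J_t$ and $V_{J_t}$, so this is Bayes' rule. In particular, $P_t=\E_{s,x}[V_t\mid h_t]$, and $m$ is a Markov equilibrium.

Now take an arbitrary public history at date $r$ with anchor $(s,x)$. Because $J$ is nondecreasing, $N_r(s,x)$ is exactly the event that a greedy sender in $\Gamma(s,x)$ is silent through $r$. This event has positive probability. The belief \eqref{eq:belief} and the continuation strategy after the given history are the same as after this on-path history of $\Gamma(s,x)$. By the previous paragraph, Bayes' rule holds in the continuation.

\subsubsection{Uniqueness}

Let $T<\infty$ and let $\pi$ be a Markov equilibrium. We show by backward induction on $s$ that $\pi_t(s,\cdot)=m_t(s,\cdot)$ for all $t\ge s$. This is trivial for $s=T$. Suppose it holds for all anchor dates after $s$, and fix $x$. Let
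\[
R_t:=\max\{m_t(j,V_j):j\in(s,t],\ O_j=1\},\qquad\max\emptyset:=-\infty.
\]
Since $R_t=-\infty$ with positive probability, the map
\begin{equation}\label{eq:max}
y\mapsto\E_{s,x}\max\{y,R_t\}
\end{equation}
is strictly increasing. By Lemma~\ref{lem:prices}(iii), it equals $x$ at $y=m_t(s,x)$.

The equilibrium prices $Q_t$ in $\Gamma(s,x)$ are conditional expectations, so $\E_{s,x}Q_t=x$. They also satisfy $Q_t\le\max\{\pi_t(s,x),R_t\}$. It follows that
\[
e_t:=\pi_t(s,x)-m_t(s,x)\ge0\qquad\text{for all }t>s.
\]
The sender can deviate to the strategy that is greedy for $m$. Its anchor date at $t$ is $J_t$, so it earns $P_t+e_t\one_{\{J_t=s\}}$. Its expected payoff is
\[
\sum_{t>s}w_t\big(x+e_t\,\PP_{s,x}(J_t=s)\big).
\]
This cannot exceed the equilibrium payoff $\sum_{t>s}w_tx$. Since $w_t>0$ and $\PP_{s,x}(J_t=s)\ge q_{s,t}>0$, every $e_t$ is zero. This completes the induction.

Finally, under the prices $m$, any strategy earns at most $P_t$ at each date. An optimal strategy has the same expected payoff as the greedy one, so it earns $P_t$ almost surely. \qed

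\subsection{Proof of Proposition \ref{prop:min}}

The first statement is \eqref{eq:m} together with Lemma~\ref{lem:prices}(ii). For the second, let $y=m_t(s,x)$ and
\[
F:=\{O_{s+1}=O_t=1,\ W^{t,y}_{s+1}(V_{s+1})\le0,\ V_t<y\}.
\]
The decreasing function $W^{t,y}_{s+1}$ is not everywhere positive, because $W^{t,y}_s(x)=0$. It is therefore nonpositive on an interval. Also $y\in I$, since $y$ is a conditional mean of $V_t$. As $t\ge s+2$ and the densities are positive, $F$ has positive probability. It is disjoint from $N_t(s,x)$, so the mean of $V_t$ on $N_t(s,x)\cup F$ is strictly below $y$. This union is the silent event of the strategy that waits until $t$ and then discloses some record unless the union occurs. \qed

\subsection{Proof of Theorem \ref{thm:speed}}

Let $S_k:=\xi_1+\dots+\xi_k$. By \eqref{eq:stop}, $U_k(y)$ is the maximum of $\E[(y-S_k)\one_{\{\tau>k\}}]$ over timely rules. The event $\{\tau>k\}$ always contains the event that no record arrives, which is independent of $S_k$. Hence
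\begin{equation}\label{eq:upper}
U_k(y)\le q^ky+\E(y-S_k)^+ .
\end{equation}

\subsubsection{Acceleration}

We have $U_1(0)=p\,\E\xi^+>0$, so $d_1=-c_1>0$. By induction and dominated convergence in \eqref{eq:U},
\begin{equation}\label{eq:slopes}
\lim_{u\to\infty}U_k(u)/u=1,\qquad\lim_{u\to-\infty}U_k(u)/u=q^k .
\end{equation}
Suppose $d_{k+1}\le d_k$ for some $k\ge1$. Apply Lemma~\ref{lem:prop} with $(s,x)=(0,0)$, $j=1$, $t=k$, and $z=-d_k$. Here $A(u)=U_k(c_{k+1}-u)$ and $B(u)=U_{k-1}(c_k-u)$. We have $B(z)=U_{k-1}(c_k+d_k)=0$, and $A(z)=U_k(c_k-d_{k+1}+d_k)\ge0$. So $A=\theta B$. By \eqref{eq:slopes}, letting $u\to-\infty$ gives $\theta=1$, and letting $u\to\infty$ gives $\theta=q$. This is a contradiction, so $(d_k)$ is strictly increasing.

\subsubsection{Limiting speed}

Under Assumption~\ref{ass:tp} the density of $\xi$ is log-concave \citep{schoenberg}, so $\E e^{\lambda\xi}$ is finite for $\lambda$ near zero. The function $\Lambda$ is convex, with $\Lambda(0)=0$ and $\Lambda(a)>0$ for $a>0$. It is finite, since $\Lambda(a)\le-\log\PP(\xi\le-a)$. It therefore increases continuously and strictly from $0$ to $\infty$, and $\gamma$ is well defined. We use Chernoff's bound and Cram\'er's theorem \citep[Section 2.2]{dz}: for $a>0$,
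\begin{equation}\label{eq:cramer}
\PP(S_k\le-ak)\le e^{-k\Lambda(a)},\qquad\PP(S_k\le-ak)=e^{-k\Lambda(a)+o(k)} .
\end{equation}
We also use the inequality $u^+\le e^{\lambda u}/\lambda$ for $\lambda>0$. Since $(d_k)$ is monotone with average $-c_k/k$, it suffices to show that $-c_k/k\to\gamma$.

First let $a>\gamma$. Choose $\lambda>0$ with $\rho:=e^{-\lambda a}\E e^{-\lambda\xi}<q$. By \eqref{eq:upper},
\[
U_k(-ak)\le-ak\,q^k+\rho^k/\lambda,
\]
which is negative for large $k$. Hence $c_k>-ak$ for large $k$.

Next let $0<a<\gamma$ and $\varepsilon>0$, and set $y:=-(a-\varepsilon)k$. Let $\tau$ be the first date $j$ with $O_j=1$ and $S_j>-aj$. We show that $\E[(y-S_k)\one_{\{\tau>k\}}]>0$ for large $k$, by bounding the positive and negative parts.

On the event $D:=\{S_j\le-aj\text{ for all }j\le k\}$, we have $\tau>k$ and $y-S_k\ge\varepsilon k$. We bound its probability by the cyclic shift argument of \citet{spitzer}. If $S_k\le-ak$, restart the increments cyclically just after an index that maximizes $S_j+aj$ over $0\le j<k$. The shifted sequence lies in $D$. Each of the $k$ shifts preserves the law of the increments, so $\PP(D)\ge\PP(S_k\le-ak)/k$. By \eqref{eq:cramer},
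\begin{equation}\label{eq:pos}
\E\big[(y-S_k)^+\one_{\{\tau>k\}}\big]\ge e^{-k\Lambda(a)+o(k)} .
\end{equation}

For the negative part, let $j$ be the date of the last record up to $k$, with $j=0$ if there is none. On $\{\tau>k\}$ we have $S_j\le-aj$, and hence
\[
S_k-y\le(S_k-S_j)+a(k-j)-\varepsilon k .
\]
Since $q<e^{-\Lambda(a)}$, we can choose $\lambda>0$ so small that $q\,\E e^{\lambda(\xi+a)}\le e^{-\Lambda(a)}$. Summing over $j$ and using independence,
\begin{align*}
\E\big[(S_k-y)^+\one_{\{\tau>k\}}\big]
&\le\sum_{j=0}^k\PP(S_j\le-aj)\,q^{k-j}\,\frac{e^{-\lambda\varepsilon k}}{\lambda}\big(\E e^{\lambda(\xi+a)}\big)^{k-j}\\
&\le\frac{k+1}{\lambda}\,e^{-k\Lambda(a)-\lambda\varepsilon k}.
\end{align*}
This is exponentially smaller than \eqref{eq:pos}. So $U_k(y)>0$, and $c_k<-(a-\varepsilon)k$, for large $k$. Letting $a\to\gamma$ from each side and $\varepsilon\to0$ gives $-c_k/k\to\gamma$. In the normal case, $\Lambda(a)=a^2/(2\sigma^2)$. \qed

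\subsection{Proof of Corollary \ref{cor:losses}}

At date $s+k$ with $k\ge n$, the record has a price at least as high as the anchor if and only if
\[
\delta\le c_{k-n}-c_k=d_{k-n+1}+\dots+d_k .
\]
By Theorem~\ref{thm:speed}, the right-hand side equals $-c_n$ at $k=n$ and increases strictly to $n\gamma$. If $\delta\ge n\gamma$, the record's price is always below that of $(s,x)$. It is then never a maximizer in \eqref{eq:P}, and so it is never disclosed. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

\noindent\textbf{Equivalence.} Condition (c) implies \eqref{eq:cross}, because the newer anchor loses $d_{t+1-j}$ between $t$ and $t+1$ while the older one loses $d_{t+1-s}\ge d_{t+1-j}$. So (c) implies (a) by Section~\ref{app:main}. Under (a), the equilibrium price is at most $P_t$, and both have mean $x$. They are therefore equal almost surely, which gives (b).

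Assume (b). We show that $\pi_t(s,\cdot)=m_t(s,\cdot)$ by induction on $t-s$. If this holds for smaller differences, the date-$t$ price in $\Gamma(s,x)$ is $\max\{\pi_t(s,x),R_t\}$. Its mean is $x$, so the strict monotonicity of \eqref{eq:max} gives $\pi_t(s,x)=m_t(s,x)$.

Now suppose $d_{k+1}<d_k$ for some $1\le k<T$. With positive probability, the only record obtained by date $k+1$ is dated $1$, and $-d_k<V_1-v_0<-d_{k+1}$. On this event, the price in (b) requires the anchor $(1,V_1)$ at date $k$ and the anchor $(0,v_0)$ at date $k+1$. This is infeasible, so (c) holds.

\medskip
\noindent\textbf{Two periods.} The function $U_1$ is convex and strictly increasing, with zero $c_1$. So $U_1(c_1+u)\ge\theta u$ for some $\theta>0$ and all $u$. Then
\[
U_2(2c_1)\ge\theta\,\E\psi(c_1-\xi)=\theta\,U_1(c_1)=0 .
\]
Hence $c_2\le2c_1$, that is, $d_1\le d_2$.

\medskip
\noindent\textbf{Counterexample.} Let $q=1/100$ and $\beta=1/2000$. Let $\xi$ equal $1$ or $-1$ with probability $\beta$ each, and $0$ otherwise. By \eqref{eq:upper},
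\begin{align*}
U_1(-1/20)&\le-q/20+19\beta/20<0,\\
U_3(-1)&\le-q^3+3\beta^2(1-2\beta)+2\beta^3\le-10^{-6}+7.5\cdot10^{-7}<0 .
\end{align*}
By Jensen's inequality, $U_1\ge\psi$. Hence $\psi(U_1(u))\ge u$ for $u\ge0$, and $\psi(U_1(u))\ge q^2u$ for $u<0$. This gives
\[
U_2(-2/3)\ge\frac{\beta}{3}-q^2\Big(\frac23(1-2\beta)+\frac53\beta\Big)>\frac1{6000}-\frac1{10000}>0 .
\]
Now add to $\xi$ an independent centered normal variable with standard deviation $\eta$. The resulting density is smooth, symmetric, and positive. Since $\psi$ and the $U_k$ are $1$-Lipschitz, this changes $U_k$ by at most $k\eta$ at every point. For small $\eta$ the three strict inequalities persist, so
\[
c_1>-\tfrac1{20},\qquad c_2<-\tfrac23,\qquad c_3>-1 .
\]
Therefore $d_3<1/3<d_2$, and (c) fails. \qed

\subsection{Proof of Proposition \ref{prop:commit}}

Work in $\Gamma(0,v_0)$ and write $H_i:=H(\cE_i)$ for $i\le t$, where $\cE_i$ is the set of records obtained by date $i$. No record arrives in $(i,t]$ with probability $q_{i,t}$, independently of $\cE_i$. So $\E H_i^2\le\E H_t^2/q_{i,t}<\infty$. The bounds on $|m|$ and $|W|$ noted above show that the other variables below are also square integrable.

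Expanding the square, it suffices to prove that $\E[(P_t-V_t)(H_t-P_t)]\ge0$. On $\{J_t=j\}$, the price $P_t$ equals the $\F_j$-measurable variable $m_t(j,V_j)$. So \eqref{eq:orth} gives $\E[(P_t-V_t)P_t]=0$. It remains to show that $\E[(P_t-V_t)H_t]\ge0$.

Fix $j$, condition on $\F_j$, and let $y=m_t(j,V_j)$. Let $\tau^y$ be the rule \eqref{eq:tau} started at $j$. As in the proof of Lemma~\ref{lem:prices}, the process $Z_i:=\one_{\{\tau^y>i\}}W^{t,y}_i(V_i)$, $j\le i\le t$, is a martingale, with
\[
Z_j=0,\qquad Z_t=(y-V_t)\one_{N_t(j,V_j)} .
\]
If $O_i=0$, then $H_i=H_{i-1}$. If $O_i=1$, then $Z_i\ge0$ and $H_i\ge H_{i-1}$. In both cases $Z_iH_i\ge Z_iH_{i-1}$. Hence $(Z_iH_i)$ is a submartingale, and $\E[Z_tH_t\mid\F_j]\ge0$. Multiplying by $\one_{C_j}$ and using \eqref{eq:factor},
\[
\E\big[(P_t-V_t)H_t\one_{\{J_t=j\}}\big]\ge0 .
\]
Summing over $j$ completes the proof. \qed

\begin{thebibliography}{99}

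\bibitem[Acharya et~al.(2011)]{adk}
Acharya, V.~V., P.~DeMarzo, and I.~Kremer. 2011. ``Endogenous Information Flows and the Clustering of Announcements.'' \emph{American Economic Review} 101 (7): 2955--79.

\bibitem[Aghamolla and An(2021)]{aa}
Aghamolla, C., and B.-J.~An. 2021. ``Voluntary Disclosure with Evolving News.'' \emph{Journal of Financial Economics} 140 (1): 21--53.

\bibitem[Dembo and Zeitouni(1998)]{dz}
Dembo, A., and O.~Zeitouni. 1998. \emph{Large Deviations Techniques and Applications}. 2nd ed. New York: Springer.

\bibitem[Dye(1985)]{dye}
Dye, R.~A. 1985. ``Disclosure of Nonproprietary Information.'' \emph{Journal of Accounting Research} 23 (1): 123--45.

\bibitem[Gietzmann and Ostaszewski(2016)]{go}
Gietzmann, M.~B., and A.~J.~Ostaszewski. 2016. ``The Sound of Silence: Equilibrium Filtering and Optimal Censoring in Financial Markets.'' arXiv:1606.04039.

\bibitem[Gittins(1979)]{gittins}
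Gittins, J.~C. 1979. ``Bandit Processes and Dynamic Allocation Indices.'' \emph{Journal of the Royal Statistical Society, Series B} 41 (2): 148--77.

\bibitem[Grossman(1981)]{grossman}
Grossman, S.~J. 1981. ``The Informational Role of Warranties and Private Disclosure about Product Quality.'' \emph{Journal of Law and Economics} 24 (3): 461--83.

\bibitem[Guttman et~al.(2014)]{gks}
Guttman, I., I.~Kremer, and A.~Skrzypacz. 2014. ``Not Only What but Also When: A Theory of Dynamic Voluntary Disclosure.'' \emph{American Economic Review} 104 (8): 2400--20.

\bibitem[Hart et~al.(2017)]{hkp}
Hart, S., I.~Kremer, and M.~Perry. 2017. ``Evidence Games: Truth and Commitment.'' \emph{American Economic Review} 107 (3): 690--713.

\bibitem[Jung and Kwon(1988)]{jk}
Jung, W.-O., and Y.~K.~Kwon. 1988. ``Disclosure When the Market Is Unsure of Information Endowment of Managers.'' \emph{Journal of Accounting Research} 26 (1): 146--53.

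\bibitem[Karlin(1968)]{karlin}
Karlin, S. 1968. \emph{Total Positivity}, Vol.~1. Stanford: Stanford University Press.

\bibitem[Karlin and McGregor(1959)]{km}
Karlin, S., and J.~McGregor. 1959. ``Coincidence Probabilities.'' \emph{Pacific Journal of Mathematics} 9 (4): 1141--64.

\bibitem[Kolb and Zhou(2026)]{kz}
Kolb, A., and B.~Zhou. 2026. ``Dynamic Disclosure with(out) Timestamps.'' arXiv:2609.25485.

\bibitem[Kolmogorov et~al.(1937)]{kpp}
Kolmogorov, A., I.~Petrovskii, and N.~Piskunov. 1937. ``\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique.'' \emph{Bulletin de l'Universit\'e d'\'Etat \`a Moscou}, S\'erie A, 1 (6): 1--25.

\bibitem[Kremer et~al.(2024)]{kss}
Kremer, I., A.~Schreiber, and A.~Skrzypacz. 2024. ``Disclosing a Random Walk.'' \emph{Journal of Finance} 79 (2): 1123--46.

\bibitem[Marinovic and Varas(2016)]{mv}
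Marinovic, I., and F.~Varas. 2016. ``No News Is Good News: Voluntary Disclosure in the Face of Litigation.'' \emph{RAND Journal of Economics} 47 (4): 822--56.

\bibitem[Milgrom(1981)]{milgrom}
Milgrom, P.~R. 1981. ``Good News and Bad News: Representation Theorems and Applications.'' \emph{Bell Journal of Economics} 12 (2): 380--91.

\bibitem[Schoenberg(1951)]{schoenberg}
Schoenberg, I.~J. 1951. ``On P\'olya Frequency Functions. I. The Totally Positive Functions and Their Laplace Transforms.'' \emph{Journal d'Analyse Math\'ematique} 1: 331--74.

\bibitem[Spitzer(1956)]{spitzer}
Spitzer, F. 1956. ``A Combinatorial Lemma and Its Application to Probability Theory.'' \emph{Transactions of the American Mathematical Society} 82 (2): 323--39.

\end{thebibliography}

\end{document}
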